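\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\fm}{\mathfrak{m}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\newtheorem{mainth}{Theorem}
\theoremstyle{definition}
\newtheorem{notation}{Notation}[section]

\begin{document}

\title[The characteristic of the derivatives and the maximal valence]
{The characteristic of the derivatives and the maximal valence
of a meromorphic function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every transcendental meromorphic function $f$ on $\bC$ and every
$k\ge 1$, we show that
$\liminf_{r\to\infty}T(r,f)/T(r,f^{(k)})\le 1.31944$, and we construct
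functions of finite order for which this lower limit exceeds $1.2101$.
The earlier bounds in this problem of Nevanlinna were $3e$ and, for $k=1$,
$1+7\cdot 10^{-7}$. We also raise the lower bound for the best constant in
the Hayman--Stewart inequality from $1.07328$ to $4^{1/5}=1.3195\ldots$.
The upper bound comes from a weighted $L^1$ inequality for a radial maximal
function.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $f$ be a transcendental meromorphic function on $\bC$, and let
\begin{gather*}
 T(r,f)=m(r,f)+N(r,f)
\end{gather*}
be its Nevanlinna characteristic. The lemma on the logarithmic derivative
gives $T(r,f')\le(2+o(1))T(r,f)$ outside a small set of radii. To measure how
much \emph{smaller} than $T(r,f)$ the characteristic of a derivative can stay,
let us define, for every $k\in\bN$, the constant
\begin{gather*}
 B_k:=\sup_f\,\liminf_{r\to\infty}\frac{T(r,f)}{T(r,f^{(k)})},
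\end{gather*}
where $f$ ranges over all transcendental meromorphic functions on $\bC$.
The question whether $B_1=1$ goes back to Nevanlinna
\cite[p.\ 104]{Nevanlinna29}, and Hayman \cite[Problem 1.21]{HL} asked whether
the lower limit can exceed $1$ or even be infinite. Toppila \cite{Toppila77}
found an entire function showing $B_1\ge 1+7\cdot 10^{-7}$. Hayman--Miles
\cite{HM89} proved $B_k\le 3e=8.15\ldots$, with $2e$ in place of $3e$ for
entire functions, and also estimated the density of the set of radii on which
such a bound holds.

In this article we show that $1.21<B_k<1.32$ for every $k\in\bN$, and we
improve the lower bound in a related problem of Hayman and Stewart. We do not
determine the exact value of the constant in either problem.

\begin{notation}
We use the standard notation of the Nevanlinna theory, as in \cite{Hayman64}.
Set $t^\pm:=\max\{\pm t,0\}$ on $\bR$; for a signed measure, the same symbols
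denote its positive and negative parts. For every $\ell>0$, we equip the
cylinder $Z_\ell:=\bR\times(\bR/\ell\bZ)$ with the coordinates $(x,y)$, the
Laplacian $\Delta=\partial_x^2+\partial_y^2$, and the measure
$\rd\fm:=e^{-x}\,\rd x\,\rd y/\ell$. For a function $g$ on $Z_\ell$, set
\begin{gather*}
 \overline{g}(x):=\int_0^\ell g(x,y)\frac{\rd y}{\ell},\qquad
 g^*(x,y):=\sup_{x'\le x}g(x',y),\\
 D_tg(x,y):=g(x+t,y)-g(x-t,y).
\end{gather*}
\end{notation}

\subsection{Main results}
For a meromorphic function $F$ on $\bC$ with $F(0)=1$, set
\begin{gather*}
 T_{\max}(r,F):=\int_0^{2\pi}\sup_{0\le t\le r}\log^+|F(te^{i\theta})|
 \frac{\rd\theta}{2\pi}+N(r,F).
\end{gather*}
As in Hayman \cite{Hayman65} and Hayman--Miles \cite{HM89}, integration along
radii reduces the upper estimate of $B_k$ to a comparison of $T_{\max}$ with
$T$. For every non-constant such $F$, of finite or infinite order, we will
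prove
\begin{gather}
 \liminf_{r\to\infty}\frac{T_{\max}(r,F)}{T(r,F)}\le 1.31944.
 \label{eq:maximal}
\end{gather}
The proof combines a mean value formula on a strip with a second averaging,
which is performed by a Brownian motion stopped at two moving barriers.
Our first result follows from \eqref{eq:maximal}.

\begin{mainth}\label{th:upper}
For every transcendental meromorphic function $f$ on $\bC$ and every
$k\in\bN$,
\begin{gather*}
 \liminf_{r\to\infty}\frac{T(r,f)}{T(r,f^{(k)})}\le 1.31944.
\end{gather*}
\end{mainth}

In the opposite direction, set
\begin{gather*}
 \beta:=\max_{\sigma>0}\frac{e\sigma+1}{e\sigma+e^{-\sigma}}.
\end{gather*}
The choice $\sigma=3/4$ shows that $\beta>1.2101$.

\begin{mainth}\label{th:lower}
For every $k\in\bN$ and every $\epsilon>0$, there is a transcendental
meromorphic function $f$ on $\bC$ of finite order such that
\begin{gather*}
 \liminf_{r\to\infty}\frac{T(r,f)}{T(r,f^{(k)})}>\beta-\epsilon.
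\end{gather*}
\end{mainth}

The functions in Theorem \ref{th:lower} are extremely close to huge constants
on a family of disjoint discs. This mechanism also appears in the counterexample
of Eremenko--Zhang \cite{EZ26} to Fuchs's conjecture. Here each disc is
surrounded by poles of high multiplicity, which contribute almost equally to
$T(r,f)$ and $T(r,f^{(k)})$. It is natural to ask whether $B_k=\beta$.

\subsection{The maximal valence}
For a transcendental meromorphic function $f$ on $\bC$, set
\begin{gather*}
 n(r):=\max_{a\in\bP^1}n(r,a,f),\qquad
 A(r):=\frac{1}{\pi}\int_{|z|<r}\frac{|f'|^2}{(1+|f|^2)^2}\,\rd x\,\rd y,
\end{gather*}
so that $A(r)$ is the spherical average of $n(r,a,f)$. Let $H$ be the supremum
of $\liminf_{r\to\infty}n(r)/A(r)$ over all such $f$; see
\cite[Problem 1.16]{HL}. Hayman--Stewart \cite{HS54} proved $H\le e$, and Miles
\cite{Miles98} proved $H\le e-10^{-28}$. Toppila \cite{Toppila76} showed
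$H\ge 80/79$, and by developing his construction, Hinkkanen--Miles
\cite{HM24} obtained $H\ge 1.07328$.

\begin{mainth}\label{th:valence}
For every $\epsilon>0$, there is a transcendental meromorphic function on
$\bC$ of finite order such that
\begin{gather*}
 \liminf_{r\to\infty}\frac{n(r)}{A(r)}>4^{1/5}-\epsilon.
\end{gather*}
\end{mainth}

In particular, the two problems have different extremal constants. For every
$k\in\bN$,
\begin{gather*}
 1.2101<B_k\le 1.31944<1.3195<4^{1/5}\le H.
\end{gather*}

\subsection{Organization of the article}
Section \ref{sec:background} contains the facts from potential theory that we
need. Sections \ref{sec:upper}, \ref{sec:lower}, and \ref{sec:valence} contain
the proofs of Theorems \ref{th:upper}, \ref{th:lower}, and \ref{th:valence},
respectively, and are independent of each other.

\section{Background from potential theory}\label{sec:background}

\subsection{A mean value formula on a strip}
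For every $a>0$, let
\begin{gather*}
 P_a(y):=\frac{\pi}{4a\cosh^2(\pi y/(2a))},
\end{gather*}
which is a probability density on $\bR$. Let
\begin{gather*}
 K_a(x,y):=-\frac{1}{4\pi}\log\biggl(1-
 \frac{\cos^2(\pi x/(2a))}{\cosh^2(\pi y/(2a))}\biggr)\quad\text{if }|x|<a,
\end{gather*}
and $K_a(x,y):=0$ otherwise. The function $K_a$ is even in each variable, and
$Q_a:=-\partial_xK_a$ is positive on $(0,a)\times\bR$. A representation of a
derivative by means of a symmetric strip, such as the one below, was used by
Timofeev \cite{Timofeev85} for Landau's inequality in several variables.

\begin{lemma}\label{th:strip}
For every $t\in(0,a)$,
\begin{gather}
 \int_{\bR}Q_a(t,y)\,\rd y=\frac{a-t}{2a}.\label{eq:massQ}
\end{gather}
Let $u$ be either a smooth function on $\bR^2$ which is periodic in $y$, or
the function $\log|F(e^{x+iy})|$ for a meromorphic function $F\not\equiv 0$ on
$\bC$. Then, wherever $u$ is finite,
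\begin{gather}
 \partial_xu(x,y)=\frac{1}{2a}\int_{\bR}P_a(\eta)D_au(x,y+\eta)\,\rd\eta
 -\bigl((\partial_xK_a)*\Delta u\bigr)(x,y).\label{eq:derivative}
\end{gather}
\end{lemma}

\begin{proof}
On the strip $|x|<a$, we have
\begin{gather*}
 2\pi K_a(x,y)=\log\cosh\frac{\pi y}{2a}
 -\log\Bigl|\sin\frac{\pi(x+iy)}{2a}\Bigr|,
\end{gather*}
and both $K_a$ and its gradient vanish on the boundary of this strip. Hence,
as distributions on $\bR^2$,
\begin{gather}
 \Delta K_a=\frac{1}{2a}1_{(-a,a)}(x)P_a(y)-\delta_{(0,0)}.\label{eq:laplace}
\end{gather}
Both $K_a$ and its gradient decay exponentially as $|y|\to\infty$. Integrating
\eqref{eq:laplace} in $y$, we obtain
$\int_{\bR}K_a(x,y)\,\rd y=(a-|x|)^2/(4a)$ for $|x|<a$, which gives
\eqref{eq:massQ}. By the same decay and the periodicity of $u$, Green's formula
applies and yields
\begin{gather*}
 u(x,y)=\frac{1}{2a}\int_{x-a}^{x+a}\int_{\bR}P_a(\eta)u(t,y+\eta)
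 \,\rd\eta\,\rd t-(K_a*\Delta u)(x,y).
\end{gather*}
The inner integral is continuous in $t$, so differentiation in $x$ gives
\eqref{eq:derivative}.
\end{proof}

We also need a bound, of a classical kind, for the variation of the argument
of $F$ on a circle.

\begin{lemma}\label{th:gradient}
Let $F$ be a meromorphic function on $\bC$ with $F(0)=1$, and set
$u(x,y):=\log|F(e^{x+iy})|$ on $Z_{2\pi}$. If $F$ has neither zeros nor poles
on the circle $|z|=e^x$, then for every $a>0$,
\begin{gather*}
 \overline{|\partial_xu|}(x)\le\frac{3}{a}\,T(e^{x+2a},F).
\end{gather*}
\end{lemma}

\begin{proof}
Jensen's formula gives $T(r,1/F)=T(r,F)$, so that
$\overline{|u|}(x\pm a)\le 2T(e^{x+a},F)$. Hence the modulus of the first term
in \eqref{eq:derivative} has mean at most $2T(e^{x+a},F)/a$. By
\eqref{eq:massQ}, each zero or pole of $F$ in $|z|<e^{x+a}$, counted with
multiplicity, contributes at most $1/2$ to the mean of the modulus of the
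second term, and the other zeros and poles do not contribute. There are at
most $2T(e^{x+2a},F)/a$ zeros and poles in this disc.
\end{proof}

\subsection{The exit time from an interval}\label{sec:exit}
We normalize the Brownian motion $(W_t)$ on $\bR$ so that $W_0=0$ and its
generator is $\rd^2/\rd x^2$. For $b\in(0,\pi/2)$, let $\tau_b$ be the first
time at which $|W_t|=b$. Stopping the martingale $e^t\cos W_t$ at
$\min\{t,\tau_b\}$ shows first that $e^{\tau_b}$ is integrable and then, by
dominated convergence, that
\begin{gather}
 \bE\,e^{\tau_b}=\frac{1}{\cos b}.\label{eq:exit}
\end{gather}
By the symmetry $W\mapsto -W$, the variable $W_{\tau_b}$ is independent of
$\tau_b$ and takes each of the values $\pm b$ with probability $1/2$.

\subsection{Convergence of circular means}\label{sec:means}
Suppose that subharmonic functions on $\bC\setminus\{0\}$ are locally uniformly
bounded above and converge almost everywhere to a subharmonic function
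$U\not\equiv-\infty$. Then they converge to $U$ in $L^1_{\mathrm{loc}}$, by
\cite[Theorem 4.1.9]{Hormander}. Their circular means are convex functions of
$\log r$, and so converge locally uniformly to the circular mean of $U$. If the
latter is differentiable on an open interval, then by convexity again, the
one-sided derivatives of the means converge locally uniformly on this interval.

\section{Proof of Theorem \ref{th:upper}}\label{sec:upper}

\subsection{A weighted maximal inequality}
Fix $\ell>0$. For a compactly supported integrable function $g\ge 0$ on
$Z_\ell$ whose Laplacian is a measure, set
\begin{gather*}
 S(g):=\int_{Z_\ell}g\,\rd\fm,\qquad
 \Pi(g):=\int_{Z_\ell}(\Delta g)^-\,\rd\fm,
\end{gather*}
where the latter means the integral of $e^{-x}/\ell$ against the measure
$(\Delta g)^-$. Since $\Delta e^{-x}=e^{-x}$, we have
\begin{gather}
 \int_{Z_\ell}(\Delta g)^+\,\rd\fm=S(g)+\Pi(g).\label{eq:positive}
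\end{gather}

\begin{lemma}\label{th:half}
Let $b\in(0,\pi/2)$, and let $Y\ge 0$ be a Borel function on $Z_\ell$ such that
$Y(x-b,y)+Y(x+b,y)\le 1$ everywhere. Then for every non-negative
$g\in C_c^\infty(Z_\ell)$,
\begin{gather*}
 \int_{Z_\ell}Yg\,\rd\fm\le\frac{S(g)}{2\cos b}
 +\Bigl(\frac{1}{\cos b}-1\Bigr)\Pi(g).
\end{gather*}
\end{lemma}

\begin{proof}
Set $w:=e^{-x}g$ and $\varpi:=e^{-x}(\Delta g)^-$, so that
\begin{gather*}
 (\Delta+2\partial_x+1)w=e^{-x}\Delta g\ge-\varpi.
\end{gather*}
Let $W,W'$ be independent Brownian motions as in Subsection \ref{sec:exit},
let $\tau=\tau_b$ be the exit time of $W$, and set $V_t:=(W_t+2t,W'_t)$.
The generator of $(V_t)$ is $\Delta+2\partial_x$. Since $w$ and its derivatives
are bounded and $e^\tau$ is integrable, It\^o's formula and optional stopping
give
\begin{gather*}
 w(\zeta)\le\bE\bigl[e^{\tau}w(\zeta+V_\tau)\bigr]
 +\bE\int_0^\tau e^t\varpi(\zeta+V_t)\,\rd t
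 \quad\text{for every }\zeta\in Z_\ell.
\end{gather*}
We multiply this by $Y(\zeta)$ and integrate with respect to the translation
invariant measure $\rd x\,\rd y/\ell$. As $Y\le 1$, the second term contributes
at most $\bE[e^\tau-1]\,\Pi(g)$. As $W_\tau=\pm b$ is symmetric and independent
of $(\tau,W'_\tau)$, the first term contributes
\begin{gather*}
 \bE\biggl[e^\tau\int_{Z_\ell}\frac{Y(x-b,y)+Y(x+b,y)}{2}\,
 w(x+2\tau,y+W'_\tau)\frac{\rd x\,\rd y}{\ell}\biggr]
 \le\frac{\bE\,e^\tau}{2}S(g).
\end{gather*}
The lemma follows from \eqref{eq:exit}.
\end{proof}

Set $c_0:=0.31944$.

\begin{lemma}\label{th:weighted}
Let $g:Z_\ell\to[0,\infty]$ be continuous, integrable, and compactly supported,
and suppose that $\Delta g$ is a measure. Then
\begin{gather*}
 \int_{Z_\ell}g^*\,\rd\fm\le S(g)+c_0\bigl(S(g)+\Pi(g)\bigr).
\end{gather*}
\end{lemma}

\begin{proof}
The standard mollifications $g_n$ of $g$ converge to $g$ pointwise, so
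$g^*\le\liminf_n g_n^*$. They also satisfy $S(g_n)\to S(g)$ and
$\limsup_n\Pi(g_n)\le\Pi(g)$. By Fatou's lemma, we may thus assume that $g$ is
smooth. Write $S=S(g)$ and $\Pi=\Pi(g)$.

Define Borel functions on $Z_\ell$ by
\begin{gather*}
 \xi(x,y):=\inf\{x'\ge x:g(x',y)=g^*(x',y)\},\qquad
 X(x,y):=e^{-x}-e^{-\xi(x,y)},
\end{gather*}
where $\inf\emptyset=\infty$. We have $0\le X\le e^{-x}$, and $\xi$ is
non-decreasing in $x$. Hence
\begin{gather}
 -2e^{-x}\sinh t\le D_tX\le e^{-x-t}\quad\text{for every }t>0.\label{eq:DX}
\end{gather}
For a fixed $y$, both $X$ and $g^*-g$ vanish outside the open set
$\{x:g^*>g\}$. On a component $(x_1,x_2)$ of this set, $x_1$ is finite,
$g^*$ is the constant $g(x_1,y)$, and $X=e^{-x}-e^{-x_2}$. An integration by
parts on each component therefore gives
\begin{gather*}
 \int_{Z_\ell}(g^*-g)\,\rd\fm=-\int_{Z_\ell}X\,\partial_xg\,
 \frac{\rd x\,\rd y}{\ell}.
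\end{gather*}
Let $b\in(0,\pi/2)$. We insert \eqref{eq:derivative} with $a=b$, noting that
\begin{gather*}
 \bigl((\partial_xK_b)*\Delta g\bigr)(x,y)
 =\int_0^b\int_{\bR}Q_b(t,\eta)\,D_t(\Delta g)(x,y+\eta)\,\rd\eta\,\rd t
\end{gather*}
and that $D_t$ is antisymmetric with respect to $\rd x\,\rd y$. With
$X_\eta(x,y):=X(x,y-\eta)$, we obtain
$\int_{Z_\ell}(g^*-g)\,\rd\fm=I_1+I_2$, where
\begin{align*}
 I_1&:=\frac{1}{2b}\int_{\bR}P_b(\eta)
 \biggl(\int_{Z_\ell}e^x(D_bX_\eta)\,g\,\rd\fm\biggr)\rd\eta,\\
 I_2&:=-\int_0^b\int_{\bR}Q_b(t,\eta)
 \biggl(\int_{Z_\ell}e^x(D_tX_\eta)\,\Delta g\,\rd\fm\biggr)\rd\eta\,\rd t.
\end{align*}
By \eqref{eq:massQ}, \eqref{eq:positive}, and \eqref{eq:DX},
\begin{align*}
 I_2&\le\int_0^b\frac{b-t}{2b}\bigl(2(S+\Pi)\sinh t+e^{-t}\Pi\bigr)\rd t\\
 &=\frac{2(\sinh b-b)(S+\Pi)+(b-1+e^{-b})\Pi}{2b}.
\end{align*}
To estimate $I_1$, fix $\eta$ and set $Y:=e^{x+b}(D_bX_\eta)^+$. From
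$0\le X_\eta\le e^{-x}$, we have $Y(x-b,y)\le e^xX_\eta(x,y)$ and
\begin{gather*}
 Y(x+b,y)\le\bigl(1-e^{x+2b}X_\eta(x,y)\bigr)^+\le 1-e^xX_\eta(x,y).
\end{gather*}
So Lemma \ref{th:half} applies to $Y$, and gives
\begin{gather*}
 I_1\le\frac{e^{-b}}{2b}\biggl(\frac{S}{2\cos b}
 +\Bigl(\frac{1}{\cos b}-1\Bigr)\Pi\biggr).
\end{gather*}
Altogether,
\begin{gather*}
 2b(I_1+I_2)\le 2(\sinh b-b)(S+\Pi)+\frac{e^{-b}}{2\cos b}S
 +\Bigl(\frac{e^{-b}}{\cos b}+b-1\Bigr)\Pi.
\end{gather*}
We take $b=0.6738$. The Taylor series give $\sinh b<0.725955$,
$e^{-b}<0.509768$, and $\cos b>0.781456$, so that
$2(\sinh b-b)<0.10431$ and $e^{-b}/\cos b<0.652332$. The total coefficients of
$S$ and $\Pi$ on the right are then less than $0.430476$ and $0.430442$,
respectively. Both numbers are less than $2bc_0=0.430477\ldots$.
\end{proof}

\subsection{Proof of \eqref{eq:maximal}}
Let $F$ be a non-constant meromorphic function on $\bC$ with $F(0)=1$. Suppose
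that $\gamma>0$ and that $T_{\max}(r,F)\ge\gamma T(r,F)$ for every $r\ge r_1$.
Then
\begin{gather}
 T_{\max}(r,F)\ge\gamma\bigl(T(r,F)-T(r_1,F)\bigr)
 \quad\text{for every }r>0.\label{eq:hypothesis}
\end{gather}
We must show that $\gamma\le 1+c_0$. To do so we rescale $F$ at a kind of
P\'olya peak which exists whatever the growth of $F$ is; compare
Bergweiler--Bock \cite{BB94}.

Fix $\epsilon\in(0,1/2)$, then $L\ge 1$ with $e^{-\epsilon L}\le\epsilon$, and
then $p>L+3$ so large that
\begin{gather*}
 E(x):=(1-x/p)^{-p}\le 2e^x\quad\text{for }|x|\le L+3.
\end{gather*}
In this subsection, the constants implicit in $O(\epsilon)$ are absolute.

For every $R\ge 1$, the function $s\mapsto T(e^s,F)(1-s/R)^p$ on $(-\infty,R]$
attains a positive maximum at some $s_0=s_0(R)<R$, because $T(r,F)=O(r)$ as
$r\to 0$. As $R\to\infty$, this maximum tends to $\infty$, while the function
stays bounded on each fixed half line $(-\infty,s_1]$. Hence $s_0\to\infty$,
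and $T_0:=T(e^{s_0},F)\to\infty$. Set $a:=(R-s_0)/p$ and $\ell:=2\pi/a$, and
define
\begin{gather*}
 g(x,y):=\frac{\log^+|F(e^{s_0+a(x+iy)})|}{T_0}\quad\text{on }Z_\ell,\\
 \nu(x):=\frac{N(e^{s_0+ax},F)}{T_0},\qquad
 t(x):=\overline{g}(x)+\nu(x)=\frac{T(e^{s_0+ax},F)}{T_0}.
\end{gather*}
The function $t$ is non-decreasing, $t(0)=1$, and $t\le E$ on $(-\infty,p)$ by
the choice of $s_0$. By Lemma \ref{th:gradient}, for almost every $x$ and every
$h>0$,
\begin{gather}
 \overline{|\partial_xg|}(x)\le\frac{3}{h}\,t(x+2h).\label{eq:gradient}
\end{gather}

\begin{claim}\label{th:past}
$\overline{g^*}(-L)\le 96e^{-L}$.
\end{claim}

\begin{proof}
For $x<p$, take $h=1-x/p$ in \eqref{eq:gradient}. Since
$1-(x+2h)/p=h(1-2/p)$ and $p\ge 4$, we obtain
\begin{gather*}
 \overline{|\partial_xg|}(x)\le 3(1-2/p)^{-p}h^{-p-1}\le 48E'(x).
\end{gather*}
As $g\to 0$ when $x\to-\infty$, we have
$g^*(-L,y)\le\int_{-\infty}^{-L}|\partial_xg|\,\rd x$ for almost every $y$.
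Thus $\overline{g^*}(-L)\le 48E(-L)\le 96e^{-L}$.
\end{proof}

Set $\omega(x):=1/\cosh(\epsilon x)$, which satisfies
$\max\{|\omega'|,|\omega''|\}\le\epsilon\omega$ on $\bR$ and
$\omega\le 2\epsilon$ for $|x|\ge L$. Set also
\begin{gather*}
 I:=\int_{-L}^{L}\omega(x)t(x)e^{-x}\,\rd x
 \ge\int_0^1\omega(x)e^{-x}\,\rd x\ge\frac12.
\end{gather*}
Let $\chi$ be the product of $\omega$ and a smooth cutoff function with values
in $[0,1]$ which equals $1$ on $[-L,L]$, is supported in $[-L-1,L+1]$, and has
its first two derivatives bounded by an absolute constant. Put $G:=\chi g$.

\begin{claim}\label{th:cutoff}
$S(G)=\int_{-L}^L\omega\overline{g}e^{-x}\,\rd x+O(\epsilon)$, and
$S(G)+\Pi(G)\le(1+O(\epsilon))I$.
\end{claim}

\begin{proof}
We have $\omega te^{-x}\le 4\epsilon$ for $L\le|x|\le L+3$, and the first
assertion follows. Together with $\omega(x)\le e\,\omega(x+2)$, the bounds
above also give
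\begin{gather}
 \int_{\bR}\bigl(|\chi'(x)|+|\chi''(x)|\bigr)t(x+2)e^{-x}\,\rd x
 =O(\epsilon)I.\label{eq:error}
\end{gather}
Now $\Delta G=\chi\Delta g+2\chi'\partial_xg+\chi''g$. The measure
$(\Delta g)^-$ consists of the point masses at the poles, and its mean in $y$
is the measure $\nu''$. Hence
\begin{gather*}
 \int_{Z_\ell}\chi(\Delta g)^-\,\rd\fm
 =\int_{\bR}(\chi-2\chi'+\chi'')\nu e^{-x}\,\rd x.
\end{gather*}
Using \eqref{eq:gradient} with $h=1$ and \eqref{eq:error}, we get
$\Pi(G)\le\int_{\bR}\chi\nu e^{-x}\,\rd x+O(\epsilon)I$. Adding $S(G)$ yields
the second assertion.
\end{proof}

If $-L\le x'\le x\le L$, then for every $y$,
\begin{gather*}
 \omega(x)g(x',y)\le e^{\epsilon(x-x')}G(x',y)
 \le G^*(x,y)+\epsilon\int_{-\infty}^xe^{\epsilon(x-s)}G^*(s,y)\,\rd s.
\end{gather*}
We take the supremum over $x'$, bound the values of $g$ to the left of $-L$ by
$g^*(-L,y)$, and integrate. This gives
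\begin{gather*}
 \int_{-L}^L\omega\,\overline{g^*}\,e^{-x}\,\rd x
 \le\frac{1}{1-\epsilon}\int_{Z_\ell}G^*\,\rd\fm
 +\overline{g^*}(-L)\frac{\omega(-L)e^L}{1-\epsilon}.
\end{gather*}
The last term is $O(\epsilon)$ by Claim \ref{th:past}. Applying Lemma
\ref{th:weighted} to $G$ and using Claim \ref{th:cutoff}, we conclude that
\begin{gather*}
 \int_{-L}^L\omega\,(\overline{g^*}+\nu)\,e^{-x}\,\rd x
 \le\bigl(1+c_0+O(\epsilon)\bigr)I.
\end{gather*}
On the other hand, $\overline{g^*}(x)+\nu(x)=T_{\max}(e^{s_0+ax},F)/T_0$, so by
\eqref{eq:hypothesis} the left hand side is at least
$\gamma I-\gamma e^LT(r_1,F)/T_0$. We divide by $I\ge 1/2$, let $R\to\infty$,
and then let $\epsilon\to 0$. This gives $\gamma\le 1+c_0$, which proves
\eqref{eq:maximal}.

\subsection{Integration along radii}
Let $f$ and $k$ be as in Theorem \ref{th:upper}. Then $f^{(k)}$ is also
transcendental, so $\log r=o(T(r,f^{(k)}))$. Adding a rational function to $f$
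changes $T(r,f)$ and $T(r,f^{(k)})$ only by $O(\log r)$. We may therefore
assume that $f$ is holomorphic at $0$ and that $F:=f^{(k)}$ satisfies
$F(0)=1$. On every ray from $0$ containing no pole of $f$, Taylor's formula
gives
\begin{gather*}
 |f(re^{i\theta})|\le C(1+r)^k\sup_{0\le t\le r}|F(te^{i\theta})|,
\end{gather*}
where $C$ depends only on $f$ and $k$. Since also $N(r,f)\le N(r,F)$, we have
$T(r,f)\le T_{\max}(r,F)+O(\log r)$, and Theorem \ref{th:upper} follows from
\eqref{eq:maximal}. \qed

\section{Proof of Theorem \ref{th:lower}}\label{sec:lower}

\subsection{Rational functions concentrated on a disc}
Fix $k,\mu,\nu\in\bN$, and set $\sigma:=\mu/\nu$. Let
\begin{gather*}
 h(w):=C_{\mu,\nu}\int_0^w\frac{\xi^{\mu-1}}{(1+\xi)^{\mu+\nu}}\,\rd\xi,
\end{gather*}
where $C_{\mu,\nu}>0$ is chosen so that $h(\infty)=1$. The integrand has a
single pole and is $O(\xi^{-2})$ at $\infty$, so its residue vanishes. Thus $h$
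is a rational function, whose only pole is $-1$ and has order $\mu+\nu-1$.

Let $L$ be a large integer, and set
\begin{gather*}
 \delta:=1/L,\qquad\tau:=\delta^{1/2}<\log 2,\qquad
 \rho:=\delta^{-3/2},\qquad D:=\{z:|z-1|<2\delta\}.
\end{gather*}
For every $n\in\bN$, define
\begin{gather*}
 R_n(z):=e^{n\mu\tau}\,h\biggl(\Bigl(\frac{\delta}{z-1}\Bigr)^n\biggr).
\end{gather*}
The poles of $R_n$ are $n$ equally spaced points on the circle $|z-1|=\delta$.
Each has order $\mu+\nu-1$ for $R_n$ and order $\mu+\nu-1+k$ for $R_n^{(k)}$.
We use the coordinates $(x,\phi)$ given by $z=1+\delta e^{-\tau x+i\phi}$, and
set
\begin{gather*}
 \psi_0(x):=\bigl(\min\{1+x,1\}\bigr)^+,\qquad
 \psi_1(x):=\bigl(\min\{1+x,1-x/\sigma\}\bigr)^+.
\end{gather*}
As functions of $z$, both $\psi_0(x)$ and $\psi_1(x)$ vanish outside $D$.

\begin{lemma}\label{th:block}
As $n\to\infty$, both $R_n$ and $R_n^{(k)}$ tend to $0$ exponentially fast and
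uniformly on $\bC\setminus D$, and with respect to the area measure,
\begin{gather*}
 \int_D\bigl|\log^+|R_n|-n\mu\tau\psi_0(x)\bigr|
 +\int_D\bigl(\log^+|R_n^{(k)}|-n\mu\tau\psi_1(x)\bigr)^+=o(n).
\end{gather*}
\end{lemma}

\begin{proof}
Write $w=(\delta/(z-1))^n$, so that $\log|w|=n\tau x$. The function
$\log|h(w)|-\mu\log\min\{1,|w|\}$ is bounded near $0$ and $\infty$ and has
finitely many logarithmic singularities. So the means of its modulus over the
circles $|w|=\mathrm{const}$ are uniformly bounded, and the first integral is
$O(1)$.

On functions of $w$, the operator $(z-1)\rd/\rd z$ acts as $-n\,w\,\rd/\rd w$.
For $1\le l\le k$, the rational function $(w\,\rd/\rd w)^lh$ vanishes to order
$\mu$ at $0$ and to order $\nu$ at $\infty$, and its only pole is $-1$. Hence,
with $C$ independent of $n$ and $z$,
\begin{gather*}
 |R_n^{(k)}(z)|\le\frac{Cn^ke^{n\mu\tau}}{|z-1|^k}\cdot
 \frac{\min\{|w|^\mu,|w|^{-\nu}\}}{\min\{1,|1+w|\}^{\mu+\nu+k}},
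\end{gather*}
so the second integral is $O(\log n)$. On $\bC\setminus D$ we have
$|w|\le 2^{-n}$, so there both functions are $O(n^k(e^\tau/2)^{n\mu})$.
\end{proof}

\subsection{The sum over a spiral of discs}
Set $\lambda:=\exp(6\delta^2+2\pi i\delta)$ and $q:=|\lambda|$. For large $L$,
the disc $D$ lies in $\{|\arg z|<3\delta,\ |\log|z||<3\delta\}$. For distinct
$j,j'\in\bN$, either the arguments of $\lambda^j$ and $\lambda^{j'}$ differ by
at least $2\pi\delta$ modulo $2\pi$, or $L$ divides $j-j'$ and the logarithms
of their moduli differ by at least $6\delta$. So the discs $\lambda^jD$ are
pairwise disjoint. Define
\begin{gather*}
 f(z):=\sum_{j=1}^\infty R_{n_j}(z/\lambda^j),\qquad
 n_j:=\lceil q^{\rho j}\rceil.
\end{gather*}
By Lemma \ref{th:block}, $f$ is meromorphic on $\bC$, and at each $z$ the terms
with $z\notin\lambda^jD$ contribute a uniformly bounded amount to $f$ and to
$f^{(k)}$. With
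\begin{gather*}
 T_D(r,R):=\int_0^{2\pi}(1_D\log^+|R|)(re^{i\theta})\frac{\rd\theta}{2\pi}
 +N(r,R),
\end{gather*}
the disjointness of the discs gives
\begin{align*}
 T(r,f)&=\sum_{j\ge 1}T_D(rq^{-j},R_{n_j})+O(1),\\
 T(r,f^{(k)})&\le\sum_{j\ge 1}T_D(rq^{-j},R_{n_j}^{(k)})+O(1).
\end{align*}
For $J\in\bN$, set $M_J(f):=\int_{q^J}^{q^{J+1}}T(r,f)r^{-\rho-1}\,\rd r$, and
define $M_J(f^{(k)})$ in the same way. Set also
\begin{gather*}
 \Theta(x):=e^{-2\tau x}\int_0^{2\pi}|1+\delta e^{-\tau x+i\phi}|^{-\rho-2}
 \frac{\rd\phi}{2\pi},\qquad
 \Theta_0:=\int_0^{2\pi}|1+\delta e^{i\phi}|^{-\rho}\frac{\rd\phi}{2\pi}.
\end{gather*}

\begin{claim}\label{th:limits}
We have
\begin{align*}
 \lim_{J\to\infty}M_J(f)
 &=\frac{\mu}{\rho^2}\biggl(\int_{\bR}\psi_0\Theta\,\rd x
 +\frac{\mu+\nu-1}{\mu}\Theta_0\biggr),\\
 \limsup_{J\to\infty}M_J(f^{(k)})
 &\le\frac{\mu}{\rho^2}\biggl(\int_{\bR}\psi_1\Theta\,\rd x
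 +\frac{\mu+\nu-1+k}{\mu}\Theta_0\biggr).
\end{align*}
\end{claim}

\begin{proof}
Putting $l=J-j$, we have
\begin{gather*}
 M_J(f)=\sum_{l<J}q^{-\rho(J-l)}\int_{q^l}^{q^{l+1}}
 T_D(r,R_{n_{J-l}})\frac{\rd r}{r^{\rho+1}}+o(1).
\end{gather*}
The function $T_D(r,R_n)$ vanishes for $r\le 1/2$ and is $O(n\log r)$ for
$r\ge 2$, so we may pass to the limit term by term. By Lemma \ref{th:block},
the equidistribution of the poles on $|z-1|=\delta$, and the equality
$\int_0^\infty\log^+(r/|z|)r^{-\rho-1}\,\rd r=\rho^{-2}|z|^{-\rho}$, the limit
is
\begin{gather*}
 \frac{\mu\tau}{2\pi}\int_D\psi_0(x)|z|^{-\rho-2}
 +\frac{\mu+\nu-1}{\rho^2}\Theta_0.
\end{gather*}
The area element is $\delta^2\tau e^{-2\tau x}\,\rd x\,\rd\phi$, and
$\delta\tau=1/\rho$. This gives the first assertion, and the same computation
gives the second.
\end{proof}

The first limit is positive and finite, so $f$ is transcendental and of order
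$\rho$. Since characteristics are non-decreasing, for every
$r\in[q^J,q^{J+1}]$ we have
\begin{gather}
 \frac{T(r,f)}{T(r,f^{(k)})}\ge q^{-2\rho}\frac{M_{J-1}(f)}{M_{J+1}(f^{(k)})}.
 \label{eq:ratio}
\end{gather}

Now let $L\to\infty$, keeping $k,\mu,\nu$ fixed. Then $q^\rho=e^{6\tau}\to 1$.
Uniformly in $\phi$ and locally uniformly in $x$,
\begin{gather*}
 \rho\log|1+\delta e^{-\tau x+i\phi}|=(\tau^{-1}-x)\cos\phi+O(\tau).
\end{gather*}
The probability measure proportional to $e^{-(\cos\phi)/\tau}\rd\phi$
concentrates at $\phi=\pi$, so $\Theta(x)/\Theta_0\to e^{-x}$ locally
uniformly. Moreover,
\begin{gather*}
 \int_{\bR}\psi_0e^{-x}\,\rd x=e-1,\qquad
 \int_{\bR}\psi_1e^{-x}\,\rd x=e-1-\frac{1-e^{-\sigma}}{\sigma}.
\end{gather*}
We use Fatou's lemma for $\psi_0$ and the compactness of the support for
$\psi_1$. By Claim \ref{th:limits} and \eqref{eq:ratio}, the functions $f=f_L$
satisfy
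\begin{gather*}
 \liminf_{L\to\infty}\,\liminf_{r\to\infty}\frac{T(r,f_L)}{T(r,f_L^{(k)})}
 \ge\frac{e\sigma+1-1/\nu}{e\sigma+e^{-\sigma}+(k-1)/\nu}.
\end{gather*}
The right hand side exceeds $\beta-\epsilon$ if $\nu$ is large and $\mu/\nu$ is
close to a value of $\sigma$ at which $\beta$ is attained. This proves Theorem
\ref{th:lower}. \qed

\section{Proof of Theorem \ref{th:valence}}\label{sec:valence}

We will take $f=\sum_jjP_j/\sum_jP_j$ for suitable polynomials $P_j$. The term
$P_J$ is then absent from the numerator of $f-J$. The polynomials are
distributed among five sectors, in such a way that on every large circle the
removal of one of them uncovers a term of much higher degree.

\subsection{Five families of lines}
Fix $c\in(1,4^{1/5})$. Set $x_*:=5c^5/(c^5-1)>5$, and $l_j(x):=c^j(x-j)$ for
every $j\in\bZ$. A direct computation gives
\begin{align*}
 l_{j+5}(x)-l_j(x)&=c^j(c^5-1)(x-x_*-j),\\
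 l_5(x)-l_{-5}(x)&=(c^5-c^{-5})\Bigl(x-x_*+\frac{5}{c^5+1}\Bigr).
\end{align*}
Since $c^5<4$, we can fix a compact interval
\begin{gather*}
 \Lambda\subset\Bigl(x_*-\frac{5}{c^5+1},\,x_*\Bigr)
\end{gather*}
of length greater than $1$. On $\Lambda$, we have $l_j>0$ for every $j\le 0$,
and the following hold with gaps that are uniform in $x\in\Lambda$.
\begin{enumerate}
\item[(i)] Among the $l_j$ with $j\equiv 0\pmod 5$, the largest is $l_0$ and
the second largest is $l_5$.
\item[(ii)] If $m\in\{1,2,3,4\}$, $j\equiv m\pmod 5$, and $j>m$, then
$l_j<l_m$.
\end{enumerate}

\subsection{Two subharmonic functions}
Let $\gamma\in(0,1)$ be small. By the Weierstrass approximation theorem and the
Fej\'er--Riesz factorization, there is a polynomial $\varphi$ of degree
$d\ge 1$, with no zeros in $|z|\le 1$, such that
$h(\theta):=\log|\varphi(e^{i\theta})|$ satisfies $h\le\gamma$ everywhere and
\begin{gather*}
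 h(\theta)\ge-\gamma\quad\text{if }|\theta|\le\frac{\pi}{5}-\gamma,\qquad
 h(\theta)\le-\frac{1}{\gamma}\quad\text{if }\frac{\pi}{5}\le|\theta|\le\pi.
\end{gather*}
For an integer $p\ge d$, set $\Phi(z):=z^p\varphi(z)$ and
$\lambda:=e^{1/p+2\pi i/5}$. On $\bC\setminus\{0\}$, define
\begin{gather*}
 v_j(z):=c^j\log|\Phi(z/\lambda^j)|,\qquad
 U:=\max_{j\in\bZ}v_j,\qquad u:=\max_{j\in\bZ\setminus\{0\}}v_j.
\end{gather*}
Locally uniformly, $v_j\to-\infty$ as $j\to\infty$, and $v_j\to 0$ through
positive values as $j\to-\infty$. So $U$ and $u$ are positive subharmonic
functions, and locally each is a maximum of finitely many $v_j$. We write
$z=e^{x/p+i\theta}$, and denote by $\overline{U}(x)$ and $\overline{u}(x)$ the
means in $\theta$.

On every circle $|z|=r$, the $v_j$ are pairwise distinct almost everywhere.
Indeed, on this circle $|\Phi(z/\lambda^j)|^2$ coincides with a Laurent
polynomial $\Psi_j(z)$ whose top degree is $d$. If $v_j=v_{j'}$ on a set of
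positive length, then
$c^j\Psi_j'/\Psi_j\equiv c^{j'}\Psi_{j'}'/\Psi_{j'}$ by analyticity, and the
behavior at $\infty$ forces $j=j'$.

\begin{claim}\label{th:slopes}
If $\gamma$ is small enough and then $p$ is large enough, the functions
$\overline{U}$ and $\overline{u}$ are differentiable in the interior of
$\Lambda$, and satisfy there
\begin{gather*}
 \overline{U}{}'\le\frac{c^5-1}{5(c-1)}+O(\gamma),\qquad
 \overline{u}{}'-\overline{U}{}'\ge\frac{c^5-1}{5}-O(\gamma),
\end{gather*}
where the implicit constants depend only on $c$.
\end{claim}

\begin{proof}
For every fixed $j$, as $p\to\infty$,
\begin{gather}
 v_j\to l_j(x)+c^jh(\theta-2\pi j/5),\qquad\partial_xv_j\to c^j
 \label{eq:flat}
\end{gather}
uniformly in $x\in\Lambda$ and $\theta$. By the maximum principle,
$\log|\varphi(z)|\le 1+d\log^+|z|$. Hence for every $p\ge d$ and every
$x\in\Lambda$, we have $v_j\le c^j(2|x-j|+1)$ for all $j$, and $v_j<0$ for
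$j>x_*+1$. Also, if $j_1<0$ satisfies $\min h-j_1>1$, then $v_{j_1}\ge c^{j_1}$
for large $p$. So there is a $j_0$, independent of large $p$, such that over
$\Lambda$ only the indices $j_0\le j\le x_*+1$ can attain the maxima defining
$U$ and $u$.

For large $p$ these finitely many $v_j$ are smooth over $\Lambda$, and on each
circle the maximizing indices are unique almost everywhere. By dominated
convergence, $\overline{U}$ and $\overline{u}$ are differentiable in the
interior of $\Lambda$, and their derivatives are the means of $\partial_xU$ and
$\partial_xu$. We may assume that $|\partial_xv_j-c^j|\le\gamma$ for all these
indices. In particular, $|\partial_xU|$ and $|\partial_xu|$ are at most
$c^{x_*+1}+1$.

For $m\in\{0,\ldots,4\}$, let $\Gamma_m$ be the arc
$|\theta-2\pi m/5|\le\pi/5-\gamma$. On $\Gamma_m$, the limit of $v_j$ in
\eqref{eq:flat} is $l_j(x)+O(\gamma)$ if $j\equiv m\pmod 5$ and $j\le x_*+1$.
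If $j\not\equiv m\pmod 5$, the limit is at most
\begin{gather*}
 \sup_{s\in\bR}c^s(x_*-s-1/\gamma)=O(c^{-1/\gamma}).
\end{gather*}
Take $\gamma$ small and then $p$ large. By (i), $U=v_0$ and $u=v_5$ on
$\Gamma_0$. By (ii), on $\Gamma_m$ with $m\ne 0$ we have $u=U$, and the
maximizing index is at most $m$. The five arcs cover the circle except for a
set of angular measure $10\gamma$. Hence
\begin{gather*}
 \overline{U}{}'\le\frac{1+c+\cdots+c^4}{5}+O(\gamma),\qquad
 \overline{u}{}'-\overline{U}{}'=\frac{c^5-1}{5}+O(\gamma),
\end{gather*}
as asserted.
\end{proof}

\subsection{Counting the $J$-points}
Fix $\gamma$ and $p$ as in Claim \ref{th:slopes}, with $\gamma$ so small that
the lower bound there is positive. For every $j\in\bN$, set
$n_j:=\lceil c^j\rceil$ and $P_j(z):=\Phi(z/\lambda^j)^{n_j}$. Since
$\Phi(0)=0$, the series
\begin{gather*}
 g_0:=\sum_{j=1}^\infty P_j,\qquad g_1:=\sum_{j=1}^\infty jP_j
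\end{gather*}
define entire functions.

For every fixed $j\in\bZ$, we have
$c^{-J}\log|P_{J+j}(\lambda^Jz)|\to v_j(z)$ as $J\to\infty$. This quantity is
at most $2v_j(z)^+$ whenever $J+j\ge 1$. Moreover, on a compact subset of
$\bC\setminus\{0\}$, we have $|P_{J+j}(\lambda^Jz)|\le 2^{-n_{J+j}}$ for all
$j$ beyond a bound independent of $J$. Thus, apart from a bounded tail, each of
$g_0$, $g_1$, and $g_1-Jg_0=\sum_j(j-J)P_j$ consists of $O(J)$ terms, whose
coefficients are integers of size $O(J)$. At each point where the $v_j$ are
pairwise distinct, a single term dominates each of these sums. Hence, almost
everywhere on $\bC\setminus\{0\}$,
\begin{gather*}
 c^{-J}\log\sqrt{|g_0|^2+|g_1|^2}\,(\lambda^Jz)\to U(z),\qquad
 c^{-J}\log|g_1-Jg_0|(\lambda^Jz)\to u(z),
\end{gather*}
and both sequences are locally uniformly bounded above. We also see that
$g_0\not\equiv 0$ and that $g_0$ and $g_1$ have order at most $p\log c$. So
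$f:=g_1/g_0$ is a meromorphic function of finite order.

Let $\kappa(r)\ge 0$ be the number of common zeros of $g_0$ and $g_1$ in
$|z|\le r$, counted with multiplicity. By the formulas of Ahlfors--Shimizu and
Jensen, the right derivatives in $\log r$ of the circular means of
$\log\sqrt{|g_0|^2+|g_1|^2}$ and $\log|g_1-Jg_0|$ are $A(r)+\kappa(r)$ and
$n(r,J,f)+\kappa(r)$, respectively. Let $\Lambda_0$ be a compact interval of
length $1$ in the interior of $\Lambda$. By Subsection \ref{sec:means}, for
$r=e^{(J+x)/p}$ and uniformly in $x\in\Lambda_0$, we have
\begin{gather*}
 A(r)\le pc^J\bigl(\overline{U}{}'(x)+o(1)\bigr),\\
 n(r,J,f)-A(r)=pc^J\bigl(\overline{u}{}'(x)-\overline{U}{}'(x)+o(1)\bigr)
\end{gather*}
as $J\to\infty$. In particular $n(r)\to\infty$, so $f$ is transcendental. Every
large $r$ has the above form, so Claim \ref{th:slopes} yields
\begin{gather*}
 \liminf_{r\to\infty}\frac{n(r)}{A(r)}\ge 1+(c-1)-O(\gamma)=c-O(\gamma).
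\end{gather*}
Choosing $c$ close to $4^{1/5}$ and then $\gamma$ small proves Theorem
\ref{th:valence}. \qed

\end{document}
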